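\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\Pm}{\operatorname{pm}}

\begin{document}

\title[Eulerian orientations and Benjamini--Schramm convergence]{Eulerian orientations and Benjamini--Schramm convergence: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\ee(G)$ be the number of Eulerian orientations of a graph $G$ on $v(G)$ vertices. Bencs, Borb\'enyi and Csikv\'ari proved that $\frac{1}{v(G_n)}\ln\ee(G_n)$ converges along every Benjamini--Schramm convergent sequence of Eulerian graphs. We give a short self-contained proof of their theorem, using only a double count and the basic recursion for matchings.
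\end{abstract}

\maketitle

\section{Eulerian orientations}

By an \emph{Eulerian graph} we mean a finite simple graph, connected or not, all of whose degrees are even. An orientation is \emph{Eulerian} if each vertex has as many incoming as outgoing edges. Every Eulerian graph $G$ has such an orientation. We write $\ee(G)$ for their number, and $v(G)$ for the number of vertices.

The quantity $\frac{1}{v(G)}\ln\ee(G)$ goes back to Pauling's work on the residual entropy of ice \cite{Pau}. Lieb \cite{Lieb} showed that it tends to $\frac32\ln\frac43$ for large toroidal square grids, and Baxter \cite{Bax} found the limit $\ln\frac{3\sqrt3}{2}$ for the triangular lattice. For $d$-regular graphs of growing girth, the bounds of Schrijver \cite{Sch} and Las Vergnas \cite{LV90} give the limit $\ln\bigl(2^{-d/2}\binom{d}{d/2}\bigr)$. In all three cases the graphs converge in the following sense.

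\begin{Def}[Benjamini--Schramm convergence]
Let $B_r(G,u)$ be the subgraph of $G$ induced by the vertices at distance at most $r$ from $u$, rooted at $u$. For a rooted graph $\alpha$, let $\mathbb{P}(G,\alpha,r)$ be the proportion of vertices $u$ with $B_r(G,u)\cong\alpha$. A sequence $(G_n)_n$ is \emph{Benjamini--Schramm convergent} if its degrees have a common upper bound $\Delta$, and $\mathbb{P}(G_n,\alpha,r)$ converges for all $\alpha$ and $r$.
\end{Def}

A graph parameter is \emph{estimable} if, for each degree bound $\Delta$ and each $\delta>0$, it can be determined to within $\delta$, with probability at least $1-\delta$, from balls of bounded radius around a bounded number of independent uniform random vertices. Elek \cite{Elek} showed that for bounded parameters this is equivalent to convergence along all Benjamini--Schramm convergent sequences. Our argument gives both forms of the following theorem directly.

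\begin{Th}[Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}]\label{th: main}
For every Benjamini--Schramm convergent sequence $(G_n)_n$ of Eulerian graphs, the limit
$$\lim_{n\to\infty}\frac{1}{v(G_n)}\ln\ee(G_n)$$
exists. Equivalently, $\frac{1}{v(G)}\ln\ee(G)$ is estimable on the class of Eulerian graphs.
\end{Th}

See \cite{IMZ,SVY} for recent uses of this result. The only earlier proof that we know is the one in \cite{BBC}, which rests on three other theorems. An identity of Borb\'enyi and Csikv\'ari \cite{BC}, obtained by a gauge transformation, expresses $\ee(G)$ as the value of a polynomial at $1$. A Lee--Yang-type theorem of Wagner \cite{Wag} places the zeros of this polynomial on the unit circle. A result of Csikv\'ari and Frenkel \cite{CF} shows that the moments of the zeros converge. One then passes to the limit distribution of the zeros, and reaches the point $1$, which lies on the circle, by a continuity argument.

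The proof below uses none of these theorems, and no complex numbers, zeros or limit measures. Nor does it quote other results in their place: every step is proved in Sections~\ref{sec: prelim} and~\ref{sec: proof}.

\section{Proof strategy and preliminaries}\label{sec: prelim}

Write $\Pm(K)$ for the number of perfect matchings of a graph $K$; the graph with no vertices has one. Up to an explicit factor, $\ee(G)$ equals $\Pm(H)$ for a bipartite graph $H$ built locally from $G$. In general, the number of perfect matchings cannot be estimated locally. This changes once uncovered vertices are allowed, each with a weight $t>0$, however small. So it is enough to show that a small $t$ makes little difference for our particular graph $H$. This follows from the inequality
$$\Pm(H-U)\le\Pm(H)\qquad\text{for every }U\subseteq V(H),$$
which is the main point of this paper (Lemma~\ref{lem: delete}).

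Gamarnik and Katz \cite{GK} compared perfect and weighted matchings in the same way for bipartite expanders, where short augmenting paths are available; the consequence for estimability is noted in \cite{ACFK}. For us the inequality above takes the place of expansion. As in \cite{BBC}, we perturb the count and control the error uniformly, but the perturbation is a different one. The two tools in this section are known, and we include their proofs.

\subsection{Orientations as perfect matchings}

The following construction was used by Schrijver \cite{Sch} and by Mihail and Winkler \cite{MW}. Let $G=(V,E)$ be an Eulerian graph, and give each vertex $u$, of degree $2k_u$, its own set of $k_u$ \emph{slots}. Let $H$ be the bipartite graph between $E$ and the set of all slots in which each $e\in E$ is joined to every slot of its two endpoints. If the degrees of $G$ are at most $\Delta$, then so are those of $H$, and $v(H)=2|E|\le\Delta v(G)$. We have
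\begin{equation}\label{eq: slots}
\Pm(H)=W\ee(G),\qquad\text{where }W=\prod_{u\in V}k_u!.
\end{equation}
Indeed, given a perfect matching, direct each edge of $G$ towards the owner of its slot. The result is an Eulerian orientation. Each Eulerian orientation arises $W$ times, since the edges entering $u$ can be assigned to the slots of $u$ in $k_u!$ ways.

\subsection{The monomer--dimer partition function}

Fix $t>0$ and $\Delta\ge1$. For a graph $K$ let
\begin{equation}\label{eq: Z}
Z(K)=\sum_{M\text{ matching of }K}t^{\,v(K)-2|M|}=\sum_{U\subseteq V(K)}t^{|U|}\Pm(K-U).
\end{equation}
The local nature of $\ln Z(K)$ is well known, see \cite{ACFK,BLS}. The proof below combines the recursion of Heilmann and Lieb \cite{HL}, a crude form of the contraction argument of Bayati, Gamarnik, Katz, Nair and Tetali \cite{BGKNT}, and the standard device of a random order, used for instance in \cite{Rad}.

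\begin{Lemma}\label{lem: local}
There are an integer $r$ and a real function $f$ on isomorphism types of rooted graphs, depending only on $t$ and $\Delta$, such that every graph $K$ with degrees at most $\Delta$ satisfies
$$\Bigl|\ln Z(K)-\sum_{x\in V(K)}f\bigl(B_r(K,x)\bigr)\Bigr|\le t\,v(K).$$
\end{Lemma}

\begin{proof}
Put $q(K,x)=Z(K)/Z(K-x)$. The vertex $x$ is either uncovered or matched to a neighbor, so $Z(K)=tZ(K-x)+\sum_{y\sim x}Z(K-x-y)$, that is,
\begin{equation}\label{eq: rec}
q(K,x)=t+\sum_{y\sim x}\frac{1}{q(K-x,y)}.
\end{equation}
Thus $q\ge t$ always, and hence $q\le t+\Delta/t$. Let $c=\ln(1+\Delta/t^2)$ and $\theta=\Delta/(\Delta+t^2)<1$. We show by induction on $r$ that if $K'$ is an induced subgraph of $K$ containing $B_r(K,x)$, then
\begin{equation}\label{eq: decay}
|\ln q(K,x)-\ln q(K',x)|\le c\,\theta^r.
\end{equation}
For $r=0$ this follows from the bounds on $q$. For $r\ge1$ the vertex $x$ has the same neighbors in $K$ and $K'$, and we may assume that it has at least one. For each neighbor $y$, the graph $K'-x$ contains $B_{r-1}(K-x,y)$. Applying the induction hypothesis term by term, we see that the sums $S$ and $S'$ in \eqref{eq: rec} for $K$ and $K'$ satisfy $|\ln S-\ln S'|\le c\,\theta^{r-1}$. Both are at most $\Delta/t$, and in this range the derivative of $\ln(t+S)$ with respect to $\ln S$ is $S/(t+S)\le\theta$. This proves \eqref{eq: decay}.

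Now order $V(K)$ uniformly at random, let $K_x$ be the subgraph induced by $x$ and the vertices before it, and set $f(K,x)=\mathbb{E}\ln q(K_x,x)$. For every order the product $\prod_xq(K_x,x)$ telescopes to $Z(K)$, so $\ln Z(K)=\sum_xf(K,x)$. The order restricts to a uniform order of $B=B_r(K,x)$, and $B_x$ is an induced subgraph of $K_x$ containing $B_r(K_x,x)$. Hence \eqref{eq: decay} gives $|f(K,x)-f(B,x)|\le c\,\theta^r$. It remains to choose $r$ with $c\,\theta^r\le t$.
\end{proof}

\section{Proof of Theorem~\ref{th: main}}\label{sec: proof}

Let $G$, $H$ and $W$ be as in \eqref{eq: slots}. Mihail and Winkler \cite{MW} used their Monotonicity Lemma to show that the near-perfect matchings of $H$ outnumber the perfect ones by at most a polynomial factor. The next lemma is a counterpart of that result for any set of uncovered vertices. Its proof extends to all matchings the double count behind the circuit partition identity of Lieb and Wu \cite{LW} and Las Vergnas \cite{LV83}.

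\begin{Lemma}\label{lem: delete}
For every $U\subseteq V(H)$ we have $\Pm(H-U)\le\Pm(H)$.
\end{Lemma}

\begin{proof}
At each vertex $u$ of $G$ choose a two-to-one map from the $2k_u$ edges at $u$ onto the $k_u$ slots of $u$, and join each of these edges to its image. Call the resulting spanning subgraph $F$ of $H$ a \emph{pairing}. In $F$ each slot has two neighbors, and so does each $e\in E$, one at either endpoint. As $H$ is bipartite, $F$ is a disjoint union of even cycles. An even cycle has two perfect matchings, while deleting one or more of its vertices leaves a union of paths, which has at most one. Therefore $\Pm(F-U)\le\Pm(F)$.

Next we count the pairings that contain a given matching $M$ of $H$. If $M$ leaves $j_u$ slots of $u$ uncovered, then it prescribes the map at $u$ on $k_u-j_u$ edges. The other $k_u+j_u$ edges at $u$ can be distributed freely, one to each covered slot and two to each uncovered slot. So the number of pairings containing $M$ is
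$$\prod_{u\in V}\frac{(k_u+j_u)!}{2^{j_u}}=W\prod_{u\in V}\prod_{i=1}^{j_u}\frac{k_u+i}{2}.$$
This is at least $W$, since $1\le i\le k_u$ in each factor, and it equals $W$ if $M$ is perfect. Summing over the perfect matchings of $H-U$, and then over those of $H$, we get
\begin{equation}\label{eq: count}
W\Pm(H-U)\le\sum_F\Pm(F-U)\le\sum_F\Pm(F)=W\Pm(H),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: main}]
Let $G$ have degrees at most $\Delta$. Fix $t>0$, and take $r$ and $f$ from Lemma~\ref{lem: local}. By \eqref{eq: Z} and Lemma~\ref{lem: delete},
\begin{equation}\label{eq: sandwich}
\Pm(H)\le Z(H)\le(1+t)^{v(H)}\Pm(H).
\end{equation}
For $u\in V$ put
$$\varphi(u)=-\ln(k_u!)+\sum_{s\text{ slot of }u}f\bigl(B_r(H,s)\bigr)+\frac12\sum_{e\ni u}f\bigl(B_r(H,e)\bigr).$$
Then $\sum_u\varphi(u)=-\ln W+\sum_{x\in V(H)}f(B_r(H,x))$. So \eqref{eq: slots}, \eqref{eq: sandwich} and Lemma~\ref{lem: local} give
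\begin{equation}\label{eq: final}
\Bigl|\frac{\ln\ee(G)}{v(G)}-\frac{1}{v(G)}\sum_{u\in V}\varphi(u)\Bigr|\le\frac{v(H)}{v(G)}\bigl(\ln(1+t)+t\bigr)\le2\Delta t.
\end{equation}

The balls in the definition of $\varphi(u)$ consist of slots of, and edges incident to, vertices within distance $r$ of $u$. Hence $\varphi(u)=\varphi_\alpha$ depends only on the isomorphism type $\alpha$ of $B_{r+1}(G,u)$, and there are finitely many such types. The average in \eqref{eq: final} is thus the finite sum $\sum_\alpha\varphi_\alpha\mathbb{P}(G,\alpha,r+1)$, which converges along $(G_n)_n$. Consequently, the upper and lower limits of $\frac{1}{v(G_n)}\ln\ee(G_n)$ are finite and differ by at most $4\Delta t$. As $t>0$ was arbitrary, the limit exists.

Finally, by Chebyshev's inequality the average in \eqref{eq: final} is approximated, uniformly in $G$, by the mean of $\varphi$ over a large enough random sample of vertices. This gives estimability.
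\end{proof}

\begin{Rem}
Multiple edges and loops may also be allowed, a loop having two orientations. Subdividing every edge twice gives a simple graph with the same number of Eulerian orientations and at most $(1+\Delta)v(G)$ vertices. Apply \eqref{eq: final} to this graph, and add the term of each new vertex to that of its old neighbor.
\end{Rem}

\section{Concluding remarks}

We close with two comments on Lemma~\ref{lem: delete}. Neither is needed for Theorem~\ref{th: main}.

\subsection{Graphs of large girth}

There are $\prod_u(2k_u)!/2^{k_u}$ pairings, and a pairing $F$ with $\kappa(F)$ cycles has $2^{\kappa(F)}$ perfect matchings. So the equality in \eqref{eq: count}, together with \eqref{eq: slots}, says that for a uniform random pairing $F$,
$$\ee(G)=\mathbb{E}\bigl[2^{\kappa(F)}\bigr]\prod_{u\in V}2^{-k_u}\binom{2k_u}{k_u}.$$
This is the circuit partition identity \cite{LW,LV83}; see also \cite[Theorem~5.1]{IMZ}. The cycles of $F$ split $E$ into closed trails, so $0\le\kappa(F)\le|E|/g$ if $G$ has girth $g$. Hence
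$$0\le\frac{\ln\ee(G)}{v(G)}-\frac{1}{v(G)}\sum_{u\in V}\ln\left(2^{-k_u}\binom{2k_u}{k_u}\right)\le\frac{\Delta\ln2}{2g}.$$
This recovers the known value of the limit when the girth tends to infinity, see \cite{LV90} and \cite[Theorem~4.1]{BBC}.

\subsection{Why not perfect matchings of other graphs?}

Lemma~\ref{lem: local} holds for all graphs of bounded degree. Our argument therefore shows that $\frac{1}{v(K)}\ln\Pm(K)$ is estimable on any class of bounded-degree graphs in which $\Pm(K-U)\le C^{|U|}\Pm(K)$ for all $U$, with a fixed constant $C$: one only has to replace $1+t$ by $1+Ct$ in \eqref{eq: sandwich}. Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{ACFK} proved that this parameter is not estimable for $d$-regular bipartite graphs when $d\ge3$, so no such $C$ exists for that class. What sets $H$ apart is its family of pairings: these are unions of even cycles that cover all perfect matchings equally often, and every other matching at least as often.

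\end{document}
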